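\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ct}{\operatorname{ct}}

\title{A Staircase Criterion for Schur-Positivity in a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be obtained from a partition $\nu$ by adding one box. Ballantine
and Orellana conjectured a criterion for the Schur-positivity of
$s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}$, with complements taken in a large
square, and proved it for several families of partitions. We replace their
insertion algorithms by a single exchange of entries between two tableaux.
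The resulting proof is short and elementary, and it decides every case: the
difference is Schur-positive exactly when $\mu$ contains the whole
antidiagonal through the added box. It follows that the conjectured conditions
are always sufficient. They are necessary for $|\nu|\le 26$, but not for
$|\nu|=27$.
\end{abstract}

\maketitle

\section*{Introduction}

A symmetric function is \emph{Schur-positive} when its coefficients in the
basis of Schur functions are non-negative integers. For a difference of two
products of Schur functions, this property is a family of inequalities between
Littlewood--Richardson coefficients, and one would like to explain these by an
injection. The differences considered here are
\begin{equation}\label{diff}
s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}.
\end{equation}
Throughout, $\nu\subseteq\mu$ are partitions with $|\mu|=|\nu|+1$, a prime
denotes conjugation, and complements are taken in a square $(m^m)$ with
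$m\ge\mu_1+\ell(\mu)$. Ballantine and Orellana \cite{BO} were led to
\eqref{diff} by the Kronecker product of a hook and a square. In their
terminology, $\mu$ \emph{covers} $\nu$ if \eqref{diff} is Schur-positive. They
conjectured that this happens if and only if the following hold, possibly after
conjugating both partitions.
\begin{enumerate}
\item[(C1)] $\nu=\beta+(s^s)+\alpha$, where
$\beta\supseteq(i^{s+1},i,i-1,\dots,1)$ for $i=\beta_1$, and $\alpha$ is a
partition with at most $s$ rows that is non-empty when $s\geq1$.
\item[(C2)] $\mu=\beta+(s^s,1)+\alpha$.
\end{enumerate}
(The bound on the length of $\alpha$ is implicit in \cite{BO}.) A partition as
in (C1) has \emph{type 1} if $s=0$ and \emph{type 2} otherwise. The main result
of \cite{BO} is that the partition in (C2) is the unique cover of $\nu$ in each
of the following cases; we use the numbering of the arXiv version.
\begin{itemize}
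\item Type 1 with $(\nu_1^{\nu_1-1})\subseteq\nu$ (Corollary 3.3 and
Theorem 3.5).
\item Type 1 with $\nu_1\le4$ (Proposition 3.6 and Theorem 3.10).
\item Type 2 with $\beta_1\le1$ (Theorems 4.1 and 4.6, Corollary 4.8).
\end{itemize}
The proof uses three different procedures on tableaux and a case analysis that
grows with the width of $\beta$. We obtain all of these cases at once, with the
restrictions removed, from the following criterion.

\begin{main}
Let $\mu$ be obtained from $\nu$ by adding the box $(r,c)$. Then $\mu$ covers
$\nu$ if and only if $\mu$ contains the staircase $(r+c-1,r+c-2,\dots,1)$.
\end{main}

The staircase condition lets us lay $\nu'$ over $\nu^c$ so that the two
products in \eqref{diff} differ by the transfer of one box. Positivity then
becomes an instance of an inequality of Lam, Postnikov and Pylyavskyy
\cite[Theorem 5]{LPP}. Their proof rests on Temperley--Lieb immanants and,
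through a theorem of Haiman, on Kazhdan--Lusztig theory. Nguyen and Pylyavskyy
\cite{NP} replaced the latter by a verification of Stembridge's crystal axioms
on shuffle tableaux; see also \cite{NNW}. Another approach, through skeps and
discrete convexity, is due to Speyer \cite{Sp}, with skew versions in
\cite{LN}.

We use none of these results, and instead prove the inequality directly. The
map is the cell transfer of Lam and Pylyavskyy \cite{LP}, who used it to prove
monomial positivity. What we add is a reading order for a pair of tableaux in
which cell transfer only sorts adjacent letters, and so preserves lattice
words. The Littlewood--Richardson rule for this order is proved by adapting
Stembridge's cancellation argument \cite{St}, which uses the Bender--Knuth
involution \cite{BK}. The closest earlier rules, which also interlace two
tableaux, are those for Yamanouchi shuffle tableaux \cite{NP} and Yamanouchi
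domino tableaux \cite{CL}.

Section 1 fixes notation and proves the rule. Section 2 gives the injection and
both directions of the Main Theorem. Section 3 deduces the main result of
\cite{BO} for all partitions of type 1 or 2, and Section 4 finds the smallest
size at which the conjecture fails. Section 5 contains two closing remarks.

\section{Preliminaries}

\subsection{Partitions and Schur functions}

A partition is identified with its set of boxes $(a,b)$, in matrix
coordinates, and sums of partitions are taken row by row. The \emph{level} of
the box $(a,b)$ is $a+b$. Thus the staircase in the Main Theorem consists of
all boxes of level at most $r+c$. For $\pi\subseteq(m^m)$, the complement
$\pi^c$ consists of the boxes $(a,b)$ of the square with
$(m+1-a,m+1-b)\notin\pi$.

A \emph{tableau} is a filling of a skew shape by positive integers, weakly
increasing along rows and strictly increasing down columns. The \emph{content}
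$\ct(w)$ of a word or tableau $w$ is the vector whose $j$-th coordinate counts
its letters $j$. A word is a \emph{lattice word} if every prefix has weakly
decreasing content.

We take the following textbook facts from \cite[Chapter 7]{EC2}.
\begin{itemize}
\item For a skew shape $A$, the sum $s_A=\sum_T X^{\ct(T)}$ over its tableaux
is symmetric. It is unchanged by translating $A$ or rotating it by
$180^\circ$, and it factors if $A$ consists of two pieces with no common row or
column.
\item The $s_\lambda$ are orthonormal, and
$\langle s_{\lambda/\theta},f\rangle=\langle s_\lambda,s_\theta f\rangle$. The
integers $c^\lambda_{\sigma\tau}=\langle s_\lambda,s_\sigma s_\tau\rangle$ are
non-negative, vanish unless $\sigma,\tau\subseteq\lambda$, and satisfy
$c^\lambda_{\sigma\tau}=c^{\lambda'}_{\sigma'\tau'}$.
\item In $N\ge\ell(\lambda)$ variables, $s_\lambda=a_{\delta+\lambda}/a_\delta$,
where $a_\gamma=\det(X_j^{\gamma_k})$ and $\delta=(N-1,\dots,1,0)$.
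\end{itemize}

\subsection{A Littlewood--Richardson rule for overlapping shapes}

Let $A$ and $B$ be skew shapes in the same plane, possibly overlapping, and let
$P$ and $Q$ be tableaux of these shapes. Visit the boxes column by column from
right to left, going down each column. At a box $x$, record first $P(x)$, if
$x\in A$, and then $Q(x)$, if $x\in B$. Call the resulting word $w(P,Q)$. Let
$LR(A,B;\xi)$ be the set of pairs for which $w(P,Q)$ is a lattice word of
content $\xi$.

\begin{proposition}\label{rule}
The coefficient of $s_\xi$ in $s_As_B$ is $|LR(A,B;\xi)|$.
\end{proposition}

\begin{proof}
Use $N\ge|A|+|B|$ variables and tableaux with entries at most $N$. Since
$s_As_B$ is symmetric, antisymmetrizing $X^\delta s_As_B$ gives
\[
a_\delta\, s_As_B=\sum_{(P,Q)}a_{\delta+\ct(w(P,Q))}.
\]
It suffices to cancel the pairs whose word is not a lattice word. For such a
pair write $w(P,Q)=uv$, where $u$ is the shortest prefix that is not a lattice
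word. The last letter of $u$ is some $i+1\geq2$. The word $u$ has one more
$i+1$ than $i$, while every shorter prefix has at least as many $i$ as $i+1$.
A prefix of $u$ ending in $i$ therefore has strictly more $i$ than $i+1$, and so
\begin{equation}\label{two}
\text{each $i$ in $u$ is followed, within $u$, by at least two letters $i+1$.}
\end{equation}

An $i$ and an $i+1$ in the same column of the same tableau are \emph{paired}.
All other entries $i$ and $i+1$ are \emph{free}. By semistandardness, the
paired $i$'s of a row are its leftmost $i$'s, and the paired $(i+1)$'s are its
rightmost $(i+1)$'s. So the free entries of a row are consecutive, with entries
at most $i$ to their left and at least $i+1$ to their right. We need two facts
about the cut between $u$ and $v$.

\smallskip
(a) \emph{Two paired entries lie both in $u$ or both in $v$.} The $i+1$ is read
one or two letters after the $i$, so this follows from \eqref{two}.

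\smallskip
(b) \emph{Let $T$ be one of the two tableaux, and let $y$ be the box directly
left of $x$. If $T(x)$ and $T(y)$ are free, with $T(x)$ in $u$ and $T(y)$ in
$v$, then $T(x)=i+1$.} Otherwise $T(x)=T(y)=i$, and by \eqref{two} two letters
$i+1$ are read between these entries. Since both entries are free, the two
letters come from the other tableau $U$. One is in the column of $x$, weakly
below $x$, and the other is in the column of $y$, weakly above $y$. At most one
of $U(x)$, $U(y)$ is read between $T(x)$ and $T(y)$. Hence $U$ has an $i+1$
strictly above and strictly left of another $i+1$, which is impossible in a
tableau.

\smallskip
In each row of $P$ and of $Q$, the free entries lying in $v$ form a left
segment of the free entries, consisting of, say, $e$ letters $i$ followed by
$f$ letters $i+1$. Replace them by $f$ letters $i$ followed by $e$ letters
$i+1$. Columns remain strictly increasing because only free entries change,
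and rows remain weakly increasing by (b). The prefix $u$ and the positions of
the free entries are unchanged, so this operation is an involution. By (a), it
exchanges coordinates $i$ and $i+1$ of $\ct(v)$. These two coordinates of
$\delta+\ct(u)$ are equal, so the involution changes the sign of
$a_{\delta+\ct(u)+\ct(v)}$. In particular, its fixed points contribute zero.
\end{proof}

\section{Schur-positivity for a difference of products}

\subsection{Exchanging entries}

Fix skew shapes $\lambda/\theta$ and $\kappa/\zeta$, and a square partition $D$
containing $\lambda$ and $\kappa$. We extend a tableau to $D$ by writing $0$ in
its inner partition and $\infty$ outside its outer partition. These two symbols
are not recorded in reading words.

Let $y$ be the box directly right of or directly below $x$. A value $a$ at $x$
\emph{clashes} with a value $b$ at $y$ if $a>b$, or if $y$ is below $x$ and
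$0<a=b<\infty$. The extended tableaux are exactly the fillings of $D$ by
$0,1,2,\dots,\infty$ without a clash. A clash persists when $a$ is increased or
$b$ is decreased. The following map is a form of cell transfer \cite{LP}.

\subsubsection*{\bf Algorithm}
The input is a pair of extended tableaux $P$, $Q$ of shapes $\lambda/\theta$,
$\kappa/\zeta$.
\begin{enumerate}
\item Join adjacent boxes $x,y$ of $D$ whenever one of $P(x),Q(x)$ clashes with
one of $P(y),Q(y)$.
\item Let $S$ be the union of the connected components of this graph that meet
$Z=(\kappa\setminus\lambda)\cup(\zeta\setminus\theta)$.
\item Exchange $P(x)$ and $Q(x)$ for every $x\in S$. Call the result
$(\tilde P,\tilde Q)$.
\end{enumerate}

\begin{example}
Take $\lambda=(1,1)$, $\kappa=(2)$ and $\theta=\zeta=\emptyset$, so that
$Z=\{(1,2)\}$. For the pair on the left below, $S$ is the first row:
\[
\left(\ \begin{matrix}2&\infty\\3&\infty\end{matrix}\ ,\quad
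\begin{matrix}1&1\\\infty&\infty\end{matrix}\ \right)
\longmapsto
\left(\ \begin{matrix}1&1\\3&\infty\end{matrix}\ ,\quad
\begin{matrix}2&\infty\\\infty&\infty\end{matrix}\ \right).
\]
The new shapes are $(2,1)$ and $(1)$, and the word $1213$ becomes $1123$.
\end{example}

Below, $\cup$ and $\cap$ denote the union and intersection of sets of boxes.

\begin{theorem}\label{inj}
For every partition $\xi$, the algorithm is an injection
\[
LR(\lambda/\theta,\ \kappa/\zeta;\ \xi)\hookrightarrow
LR\bigl((\lambda\cup\kappa)/(\theta\cup\zeta),\
(\lambda\cap\kappa)/(\theta\cap\zeta);\ \xi\bigr).
\]
\end{theorem}

\begin{proof}
We first show that $P>Q$ on $S$. Suppose that $P(x)$ clashes with $Q(y)$.
Since neither $Q$ nor $P$ has a clash, we must have $P(x)>Q(x)$ and
$P(y)>Q(y)$. In the same way, if $Q(x)$ clashes with $P(y)$, then $P<Q$ at both
boxes. So the inequality $P>Q$ propagates along edges. It holds on $Z$, where
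$P=\infty>Q$ or $P>0=Q$, and hence on $S$.

The fillings $\tilde P$ and $\tilde Q$ have no clash, because no box in $S$ is
joined to a box outside $S$. To find their shapes, consider a box at which
exactly one of $P,Q$ is $\infty$, or exactly one is $0$. If $P>Q$ there, the
box is in $Z\subseteq S$. If $P<Q$, it is outside $S$. In both cases $\tilde P$
receives the smaller value. Thus $\tilde P$ has shape
$(\lambda\cup\kappa)/(\theta\cup\zeta)$ and $\tilde Q$ has shape
$(\lambda\cap\kappa)/(\theta\cap\zeta)$.

The graph depends only on the unordered pair of values in each box, and $Z$ is
fixed in advance. So $S$, and with it $(P,Q)$, can be recovered from
$(\tilde P,\tilde Q)$.

Finally, the two entries of a box are read consecutively, and $P>Q$ on $S$.
Hence the reading word changes only by replacements $ubav\mapsto uabv$, where
$a<b$ are letters. Such a replacement preserves the content and the lattice
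property. Indeed, the only prefix to check is $ua$, and it contains the same
numbers of letters $a-1$ and $a$ as $uba$.
\end{proof}

With Proposition \ref{rule}, this proves the inequality of \cite{LPP}.

\begin{corollary}\label{transfer}
The difference
$s_{(\lambda\cup\kappa)/(\theta\cup\zeta)}\,
s_{(\lambda\cap\kappa)/(\theta\cap\zeta)}
-s_{\lambda/\theta}\,s_{\kappa/\zeta}$ is Schur-positive.
\end{corollary}

\subsection{Partitions containing the staircase}

From now on, $(r,c)$ denotes the box of $\mu/\nu$. The next two propositions
together are the Main Theorem.

\begin{proposition}\label{suff}
If $\mu$ contains every box of level at most $r+c$, then $\mu$ covers $\nu$.
\end{proposition}

\begin{proof}
Put $t=m+1-r-c\geq1$. For $\pi\subseteq(m^m)$ let
\[
\widehat\pi=\bigl((m+t)^t,\ \pi_1+t,\ \dots,\ \pi_m+t\bigr),
\]
so that $\widehat\pi/\widehat\emptyset$ is the translate of $\pi$ by $(t,t)$.
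The box $z=(c+t,r+t)=(m+1-r,m+1-c)$ is the only box of
$\widehat{\mu'}/\widehat{\nu'}$, and also the only box of $\nu^c/\mu^c$.

We claim that $\mu^c\subseteq\widehat{\nu'}$. Let $(a,b)\in\mu^c$. The box
$(m+1-a,m+1-b)$ is outside $\mu$, so its level exceeds $r+c$. Equivalently,
$(a-t)+(b-t)<r+c$. If $a\le t$ or $b\le t$, then $(a,b)\in\widehat\emptyset$.
Otherwise $(a-t,b-t)$ is a box of level less than $r+c$, and so lies in $\nu'$.
This proves the claim.

It follows that $\widehat{\nu'}\cup\nu^c=\widehat{\mu'}$ and
$\widehat{\nu'}\cap\nu^c=\mu^c$. For the shapes
$\widehat{\nu'}/\widehat\emptyset$ and $\nu^c/\emptyset$, the difference in
Corollary \ref{transfer} is therefore \eqref{diff}.
\end{proof}

\subsection{Failure of Schur-positivity}

As in \cite{BO}, we look for a negative coefficient at a partition of the form
$\eta^c+\eta'$, and we find $\eta$ by comparing a shape with its conjugate.

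\begin{proposition}\label{nec}
If some box of level at most $r+c$ lies outside $\mu$, then $\mu$ does not
cover $\nu$.
\end{proposition}

\begin{proof}
Let $\eta\subseteq\nu$ and $\pi\in\{\nu,\mu\}$. Since
$\ell(\eta')\le\mu_1\le m-\ell(\mu)$, the shape $(\eta^c+\eta')/\pi^c$ consists
of a copy of $\eta'$ and a rotated copy of $\pi/\eta$, with no common row or
column. Hence
\begin{equation}\label{coef}
\langle s_{\eta^c+\eta'},\,s_{\pi'}s_{\pi^c}\rangle
=\langle s_{\eta'}s_{\pi/\eta},\,s_{\pi'}\rangle
=\langle s_{\pi/\eta},\,s_{\pi'/\eta'}\rangle .
\end{equation}
We choose $\eta$ so that this is positive for $\pi=\nu$ and zero for $\pi=\mu$.

By hypothesis there is a box $(a,b)\notin\mu$ of level exactly $r+c$. Delete
the first $p=\min(a,r)-1$ rows and the first $q=\min(b,c)-1$ columns of $\nu$
and $\mu$, leaving partitions $\bar\nu\subset\bar\mu$. In the new coordinates,
the boxes $(r,c)$ and $(a,b)$ become $(1,d+1)$ and $(d+1,1)$ in some order,
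where $d=|a-r|$. So the transpose of the box $\bar\mu/\bar\nu$ is not in
$\bar\mu$, and the self-conjugate partition $\sigma=\bar\mu\cap\bar\mu'$ is
contained in $\bar\nu$.

Since $s_{\bar\nu/\sigma}\neq0$, there is a partition $\tau\subseteq\bar\nu$
with $c^{\bar\nu}_{\sigma\tau}>0$, and then also
$c^{\bar\nu'}_{\sigma\tau'}>0$. Let $\eta\subseteq\nu$ be the partition formed
by the deleted boxes and the translate of $\tau$ by $(p,q)$. Then $\pi/\eta$ is
a translate of $\bar\pi/\tau$, so \eqref{coef} equals
$\langle s_{\bar\pi/\tau},s_{\bar\pi'/\tau'}\rangle$. For $\pi=\nu$ this is
positive, because $s_\sigma$ occurs in both functions. For $\pi=\mu$ it is
zero, because a Schur function occurring in both would be indexed by a
partition of size $|\sigma|+1$ contained in $\bar\mu\cap\bar\mu'=\sigma$.
\end{proof}

\section{Partitions of type 1 and 2}

The first consequence of the Main Theorem appears in
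\cite[Theorems 2.12 and 2.13]{BO} under the assumption of the conjecture.

\begin{corollary}\label{unique}
A partition has at most one cover, and a cover is never itself covered.
\end{corollary}

\begin{proof}
The Main Theorem says that $\mu$ covers $\nu$ exactly when $(r,c)$ is the
unique box of least level outside $\nu$. In that case $(r+1,c)$ and $(r,c+1)$
are two boxes of least level outside $\mu$.
\end{proof}

The second contains the three cases listed in the Introduction.

\begin{corollary}\label{types}
If $\nu=\beta+(s^s)+\alpha$ is any partition of type 1 or 2, then
$\mu=\beta+(s^s,1)+\alpha$ is the unique cover of $\nu$, and $\mu'$ is the
unique cover of $\nu'$.
\end{corollary}

\begin{proof}
With $i=\beta_1$, the added box is $(s+1,i+1)$. So we must check that
$\mu_j\ge s+i+2-j$ for all $j$. For $j\le s$ we have $\mu_j=i+s+\alpha_j$,
which suffices because $\alpha_1\ge1$. Next, $\mu_{s+1}=i+1$. For $j\ge s+2$,
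the inequality is the condition on $\beta$ in (C1). Thus $\mu$ covers $\nu$.
Staircases are self-conjugate, so $\mu'$ covers $\nu'$. Uniqueness follows from
Corollary \ref{unique}.
\end{proof}

\section{Partitions of neither type}

What remains of the conjecture is the assertion that $\nu$ has no cover unless
$\nu$ or $\nu'$ satisfies (C1). This is true only for small partitions.

\begin{proposition}
The conjecture of \cite{BO} holds for $|\nu|\le26$. It fails for the partition
$\nu=(7,6,5,3,3,2,1)$ of $27$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ covers $\nu$ and $|\mu|\le27$. There are $28$ boxes of level
at most $8$, so $r+c\le7$. After conjugating, we may assume $r\le3$. Put
$s=r-1$ and $i=c-1$, and let $\beta$ consist of the first $i$ columns of $\nu$.
Then $\beta_1=i$, and the staircase condition gives
$\beta\supseteq(i^{s+1},i,\dots,1)$. The remaining columns form a partition
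with at most $s$ rows, which contains $(2)$ if $s=1$ and $(3,2)$ if $s=2$. It
therefore has the form $(s^s)+\alpha$ required in (C1), and $\mu$ is as in
(C2). The converse is Corollary \ref{types}.

By the Main Theorem, the self-conjugate partition $\nu=(7,6,5,3,3,2,1)$ is
covered by $(7,6,5,4,3,2,1)$, with added box $(4,4)$. If $\nu$ satisfied (C1),
Corollary \ref{types} would force $s=i=3$, and so $\nu_3\ge i+s=6$. But
$\nu_3=5$.
\end{proof}

\begin{remark}
Corollary 5.5 in the arXiv version of \cite{BO} asserts that self-conjugate
partitions have no cover, which would exclude this example. That assertion is
incorrect. The self-conjugate partition $(3,1,1)$ has type 2, with
$\beta=(1,1,1)$, $s=1$ and $\alpha=(1)$. It is covered by $(3,2,1)$, both by
Corollary \ref{types} and by Theorem 4.6 of the same paper.
\end{remark}

\section{Final Remarks}

The reading order in Proposition \ref{rule} matters. Theorem \ref{inj} needs
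only that the two entries of a box are read consecutively, but the rule is
false if the boxes are visited row by row, each row from right to left. For
$A=B=(2,2)$, the tableaux with rows $11,\,22$ and $12,\,33$ would then give the
lattice word $12112323$, although $s_{(3,3,2)}$ does not occur in
$s_{(2,2)}^2$.

A lex-minimality conjecture was proposed in \cite[Section 3.3]{BO} as a route
to the uniqueness of the cover. Proposition \ref{nec} bypasses it, since any
constituent $s_\tau$ of $s_{\bar\nu/\sigma}$ yields a negative coefficient. We
make no claim about that conjecture itself.

\end{document}
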